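\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{longtable}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\otp}{\operatorname{otp}}

\title{Collapsing principles for fusible numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Start with $0$, apply a monotone function $g$ of $n$ real variables repeatedly, and keep each value that exceeds its arguments. The resulting set is well-ordered, and a problem of H.~Friedman asks for constructions of this kind with large order type. We show that the order type is at most $\varphi_{n-1}(0)$ (Veblen function) whenever $g$ is real analytic or definable in an o-minimal structure. This bound was known for linear~$g$. We also show that it is attained under very general conditions. Within a Denjoy-Carleman class of smooth functions, the supremum of the order types is $\varphi_\omega(0)$ if the class is quasianalytic, and the small Veblen ordinal if it is not.
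\end{abstract}

\keywords{Fusible numbers, Bachmann-Howard fixed points, Veblen function, o-minimality, quasianalytic classes}
\subjclass[2020]{03F15, 03E10, 03C64, 26E10}

\maketitle

\section{Introduction}

Fusible numbers are the reals that can be obtained from $0$ by the operation $(x,y)\mapsto(x+y+1)/2$, where one may only combine arguments with $|x-y|<1$. J.~Erickson, G.~Nivasch and J.~Xu~\cite{enx} have shown that they form a well order of type~$\varepsilon_0$, and that simple facts about them are unprovable in Peano arithmetic. The condition $|x-y|<1$ expresses that the value lies above both arguments. In this form, the construction applies to other operations:

\begin{definition}\label{def:fusible}
A function $g:[0,\infty)^n\to\R$ is called monotone if it is weakly increasing in each variable. Consider a finite set $G$ of monotone functions and a finite non-empty set $P\subseteq[0,\infty)$. We write $\F(G,P)$ for the smallest set that includes $P$ and contains $g(x_1,\dots,x_n)$ whenever it contains $x_1,\dots,x_n$ and we have $g\in G$ and $g(x_1,\dots,x_n)>\max_i x_i$. Let us abbreviate $\F(g):=\F(\{g\},\{0\})$.
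\end{definition}

As reported in~\cite{bnp}, H.~Friedman observed that Kruskal's theorem applies to these sets, and he raised the problem of obtaining larger order types in this way. The following summarizes what is known. We write $\varphi_\alpha$ for the Veblen functions, starting with $\varphi_0(\beta)=\omega^\beta$, and $\otp(A)$ for the order type of a well order~$A$.

\begin{theorem}[H.~Friedman; D.~Schmidt~\cite{schmidt}; A.~Bufetov, G.~Nivasch and F.~Pakhomov~\cite{bnp}]\label{thm:known}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Each set $\F(G,P)$ is well-ordered. The supremum of the order types is the small Veblen ordinal, even if one only admits continuous functions.
\item We have $\otp(\F(g))\leq\varphi_{n-1}(0)$ for any monotone linear function $g$ of $n\geq2$ variables. Equality holds for $g=(x_1+\dots+x_n+1)/n$.
\end{enumerate}
\end{theorem}

The continuous functions in~(a) are constructed for the purpose. This leaves open whether a polynomial, an algebraic function, or any other function of classical analysis can beat the linear ones, and perhaps reach the Feferman-Sch\"utte ordinal~$\Gamma_0$. To the best of our knowledge, the bound from~(b) has not even been established for polynomials of degree two. We will show that it holds for all these functions, and we will locate the degree of regularity at which it breaks down.

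Our hypothesis concerns the functions that arise when several variables are tied together. For $I\subseteq\{1,\dots,n\}$ with complement $I^c$, and for $v\geq0$ and $y\in[0,\infty)^{I^c}$, let $g_I(v,y)$ be the value of $g$ with $x_i=v$ for $i\in I$ and $x_j=y_j$ for $j\in I^c$.

\begin{definition}\label{def:tame}
The stable sets of a monotone function $g$ are given by
\begin{equation*}
S(g,I,y)=\{w>0\,|\,g_I(v,y)<w\text{ for all }v\in[0,w)\}.
\end{equation*}
We say that $g$ is tame if each $b>0$ admits an $N\in\mathbb N$ such that $S(g,I,y)\cap(0,b]$ is a union of at most $N$ intervals (possibly points), for all $I$ and all $y\in[0,b]^{I^c}$.
\end{definition}

In an o-minimal structure, the members of a definable family of subsets of the line have a bounded number of components (see~\cite[Chapter~3]{vdd}). Hence $g$ is tame if its restriction to each cube $[0,b]^n$ is definable in some o-minimal expansion of~$(\R,<)$. This covers all semialgebraic functions, continuous or not. By~\cite{vdd-miller} it also covers functions that are defined in terms of $\exp$ and $\log$, as well as all functions that are real analytic near $[0,\infty)^n$. Our main result is proved in Section~\ref{sect:tame}:

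\begin{theorem}\label{thm:upper}
For $n\geq2$ we have
\begin{equation*}
\otp(\F(g))\leq\varphi_{n-1}(0)
\end{equation*}
whenever $g$ is a tame function of $n$ variables. If $G$ is a finite set of tame functions of at most $n$ variables, we have $\otp(\F(G,P))\leq\varphi_n(0)$ for any finite~$P$.
\end{theorem}

In Section~\ref{sect:lower} we prove a matching lower bound, which does not require tameness. Alternative~(ii) is satisfied by the linear function from Theorem~\ref{thm:known}(b).

\begin{theorem}\label{thm:lower}
Let $g$ be a continuous function of $n\geq2$ variables that is strictly increasing in each of them, with $g(0,\dots,0)>0$. Assume that
\begin{enumerate}[label=(\roman*)]
\item we have $g(z,\dots,z)=z$ for some $z>0$, or
\item each $a\geq0$ admits a $w\geq a$ with $g(w,\dots,w,a)\leq w$.
\end{enumerate}
Then we have $\otp(\F(g))\geq\varphi_{n-1}(0)$.
\end{theorem}

Thus the order type depends on nothing but the number of variables:

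\begin{corollary}\label{cor:exact}
If a tame function $g$ satisfies the assumptions of Theorem~\ref{thm:lower}, then $\F(g)$ has order type $\varphi_{n-1}(0)$.
\end{corollary}

For example, the polynomial $(1+x_1+x_2+x_3+x_1x_2x_3)/5$ yields $\varphi_2(0)$, and the function $\exp((x_1+\dots+x_n)/n-1)$ yields $\varphi_{n-1}(0)$. Both satisfy~(i) with~$z=1$.

To see how much regularity is needed, we fix a sequence $1=M_0\leq M_1\leq\dots$ such that $M_k/k!$ is logarithmically convex. The Denjoy-Carleman class $\mathcal C_M$ consists of the smooth functions $g:\R^n\to\R$, for arbitrary $n$, such that each compact set admits a constant $B$ with $|\partial^\alpha g|\leq B^{|\alpha|+1}M_{|\alpha|}$ on that set, for all multi-indices~$\alpha$. It is quasianalytic precisely when $\sum_kM_k/M_{k+1}$ diverges. For $M_k=k!$ one gets the real analytic functions. The following is proved in Section~\ref{sect:smooth}.

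\begin{theorem}\label{thm:dichotomy}
Consider the supremum of the order types of the sets $\F(G,P)$, where $G$ consists of monotone restrictions of functions from~$\mathcal C_M$. This supremum is $\varphi_\omega(0)$ if $\mathcal C_M$ is quasianalytic. Otherwise it is the small Veblen ordinal.
\end{theorem}

Each line of the next table gives a class of functions, the supremum of the order types that it produces, and a reference.
{\def\arraystretch{1.5}\tabcolsep=10pt
\begin{longtable}{lll}\hline
linear & $\varphi_\omega(0)$ & \cite{bnp}\\ \hline
o-minimal or real analytic & $\varphi_\omega(0)$ & Theorem~\ref{thm:upper}\\ \hline
$\mathcal C_M$ quasianalytic & $\varphi_\omega(0)$ & Theorem~\ref{thm:dichotomy}\\ \hline
$\mathcal C_M$ not quasianalytic & small Veblen ordinal & Theorem~\ref{thm:dichotomy}\\ \hline
continuous & small Veblen ordinal & \cite{bnp}\\ \hline
\end{longtable}}

We use results from A.~Freund's paper~\cite{freund}, which describes large ordinals by almost order preserving maps on simple transformations of linear orders. We only need transformations $Y\mapsto T(Y)$ that are finite sums of terms $1$ and $X\times Y^k$ with finite~$X$. Summands are ordered from left to right, and products are ordered lexicographically. The element of $1$ is denoted by~$\bot$. For $\sigma\in T(Y)$, the support $\supp(\sigma)$ is the set of entries of $\sigma$ that come from~$Y$.

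\begin{definition}[{\cite[Definition~1.3]{freund}}]\label{def:collapse}
A Bachmann-Howard collapse on a linear order $Y$ is a map $\vartheta:T(Y)\to Y$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item if $\sigma<\tau$ and all elements of $\supp(\sigma)$ lie below $\vartheta(\tau)$, then $\vartheta(\sigma)<\vartheta(\tau)$,
\item all elements of $\supp(\sigma)$ lie below $\vartheta(\sigma)$.
\end{enumerate}
If such a map exists, $Y$ is a Bachmann-Howard fixed point of~$T$. It is minimal if it embeds into every Bachmann-Howard fixed point of~$T$.
\end{definition}

The next result is the case of finite resp.~empty $X$ in Theorems~1.4 and~3.5 of~\cite{freund}.

\begin{theorem}[A.~Freund]\label{thm:freund}
For each integer $m\geq1$, the ordinal $\varphi_m(0)$ is a minimal Bachmann-Howard fixed point of
\begin{equation*}
T_m(Y):=1+Y^2+\{2,\dots,m\}\times Y.
\end{equation*}
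The ordinal $\Gamma_0$ is a minimal Bachmann-Howard fixed point of $Y\mapsto1+2\times Y^2$.
\end{theorem}

So $\varphi_m(0)$ arises from one binary operation and $m-1$ unary ones, while a second binary operation leads to~$\Gamma_0$. We will see that a tame function always behaves in the first way. Its $k$-th unary operation corresponds to the points at which $k$ tied variables become stable. In contrast, smooth functions can imitate the collapse for~$\Gamma_0$ (see Corollary~\ref{cor:gamma}).

To close this introduction, we describe what else we owe to earlier work. The idea to study a limit point by setting several arguments equal to it comes from~\cite{enx,bnp}. The same holds for the idea to copy parts of $\F(g)$ by fixing some arguments, which we use in Section~\ref{sect:lower}. For a linear function, the resulting fixed point equation can be solved explicitly, and the solution is linear in the remaining arguments. For a nonlinear function, solutions can appear and disappear as these arguments vary. The main new ingredient is Lemma~\ref{lem:alternation}, which bounds the order type of such solutions by a polynomial in the order type of the parameters. Monotone operations are also behind the well order of Skolem's exponential functions (see~\cite{berarducci-mamino,weiermann}). Our results do not apply there, as they rely on the completeness of~$\R$. Unlike~\cite{freund}, we work in ordinary mathematics and do not keep track of set existence axioms.

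\section{Collapsing and chains of ordinal sets}\label{sect:chains}

In this section we turn Theorem~\ref{thm:freund} into two criteria, which yield upper resp.~lower bounds. Each ordinal is identified with the set of its predecessors. The first lemma extracts the pattern that is common to the minimality proofs in~\cite{freund}.

\begin{lemma}\label{lem:embed}
Consider an ordinal $Z$ and a map $\pi:Z\to T(Z)$ such that
\begin{enumerate}[label=(\alph*)]
\item we have $\supp(\pi(\lambda))\subseteq\lambda$ for all $\lambda<Z$,
\item $\mu<\lambda$ and $\supp(\pi(\lambda))\subseteq\mu$ imply $\pi(\mu)<\pi(\lambda)$.
\end{enumerate}
Then $Z$ embeds into every Bachmann-Howard fixed point of~$T$.
\end{lemma}
\begin{proof}
Let $\vartheta:T(Y)\to Y$ be a collapse. By~(a) we can define $f:Z\to Y$ through the recursion $f(\lambda):=\vartheta(\sigma_\lambda)$, where $\sigma_\lambda\in T(Y)$ results from $\pi(\lambda)$ when each entry $\nu$ in the support is replaced by~$f(\nu)$. We show that $\mu<\lambda$ implies $f(\mu)<f(\lambda)$, by main induction on $\lambda$ and side induction on~$\mu$. The main induction hypothesis says that $f$ is strictly increasing below~$\lambda$.

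If we have $\mu\leq\nu$ for some $\nu\in\supp(\pi(\lambda))$, then clause~(ii) of Definition~\ref{def:collapse} yields $f(\mu)\leq f(\nu)<f(\lambda)$. Otherwise~(b) provides $\pi(\mu)<\pi(\lambda)$, so that we get $\sigma_\mu<\sigma_\lambda$. Each element of $\supp(\sigma_\mu)$ has the form $f(\nu)$ with $\nu<\mu$. It lies below $f(\lambda)=\vartheta(\sigma_\lambda)$ by the side induction hypothesis. Now clause~(i) yields $f(\mu)<f(\lambda)$.
\end{proof}

The following will be used for the upper bound.

\begin{lemma}\label{lem:chain-upper}
Let $C_2\supseteq\dots\supseteq C_{m+1}=\emptyset$ be closed subsets of an ordinal~$Z$, with~$m\geq1$. Assume that each $\varepsilon$-number $\lambda<Z$ lies in $C_2$ and satisfies $\otp(C_k\cap\lambda)<\lambda$ for the index $k$ with $\lambda\in C_k\backslash C_{k+1}$. Then we have $Z\leq\varphi_m(0)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:freund} it is enough to find $\pi:Z\to T_m(Z)$ as in Lemma~\ref{lem:embed}. Put $\pi(0):=\bot$. If $\lambda>0$ is no $\varepsilon$-number, let $\omega^\alpha$ be the first summand in its Cantor normal form and write $\lambda=\omega^\alpha+\beta$. We have $\alpha,\beta<\lambda$ and put $\pi(\lambda):=\langle\alpha,\beta\rangle\in Z^2$. For an $\varepsilon$-number $\lambda\in C_k\backslash C_{k+1}$ we set
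\begin{equation*}
\gamma_\lambda:=\sup(C_{k+1}\cap\lambda)\qquad\text{and}\qquad p_\lambda:=\gamma_\lambda+\otp(C_k\cap(\gamma_\lambda,\lambda)).
\end{equation*}
As $C_{k+1}$ is closed, we have $\gamma_\lambda<\lambda$. The assumption then yields $p_\lambda<\lambda$. We put $\pi(\lambda):=\langle k,p_\lambda\rangle\in\{2,\dots,m\}\times Z$. This secures condition~(a).

To verify~(b), first consider $\pi(\lambda)=\langle\alpha,\beta\rangle\in Z^2$ and $\alpha<\mu<\lambda$. Due to $\omega^\mu\geq\omega^{\alpha+1}>\lambda$, the ordinal $\mu$ is no $\varepsilon$-number. Comparing Cantor normal forms, we get $\pi(\mu)<\pi(\lambda)$. Now consider an $\varepsilon$-number $\lambda\in C_k\backslash C_{k+1}$ and $p_\lambda<\mu<\lambda$. In view of $\gamma_\lambda<\mu$ we have $\mu\notin C_{k+1}$. Hence $\pi(\mu)<\pi(\lambda)$ is immediate, unless $\mu$ is an $\varepsilon$-number in $C_k\backslash C_{k+1}$. In that case we have $\gamma_\mu=\gamma_\lambda$ and $\mu\in C_k\cap(\gamma_\lambda,\lambda)$, which entails $p_\mu<p_\lambda$.
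\end{proof}

For the lower bound we construct a collapse and invoke minimality:

\begin{lemma}\label{lem:chain-lower}
Let $V_1,\dots,V_n$ with $n\geq2$ be sets of infinite powers of~$\omega$. Assume that $\otp(V_{k-1}\cap\nu)=\nu$ holds for all $\nu\in V_k$ with $k\geq2$. Then every element of $V_n$ is at least $\varphi_{n-1}(0)$.
\end{lemma}
\begin{proof}
For $\nu\in V_k$ with $k\geq2$, the set $V_{k-1}\cap\nu$ is cofinal in~$\nu$. By induction on $k$ we can thus strengthen the assumption to
\begin{equation}\tag{$\star$}\label{eq:star}
\otp(V_j\cap\nu)=\nu\qquad\text{for all $j<k$ and $\nu\in V_k$}.
\end{equation}
The case $j=1$ shows that the elements of $V_2,\dots,V_n$ are $\varepsilon$-numbers. Given $Y\in V_n$, we define $\vartheta:T_{n-1}(Y)\to Y$ by
\begin{align*}
\vartheta(\bot)&:=0,\\
\vartheta(\langle\alpha,\beta\rangle)&:=\omega^{\omega^{\alpha+1}}\cdot(\beta+1)&&\text{on the summand $Y^2$},\\
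\vartheta(\langle k,\beta\rangle)&:=\text{the element of $V_k$ with index $\beta+1$}&&\text{on the last summand}.
\end{align*}
The first two lines are those of~\cite[Theorem~2.6]{freund}, and~\eqref{eq:star} ensures that the third value exists and lies below~$Y$. Clause~(ii) of Definition~\ref{def:collapse} is immediate.

Clause~(i) is clear if the smaller element is $\bot$, or if the two elements belong to the same summand and have the same first entry. Three cases remain. Write $\nu$ for the value of $\vartheta$ on the larger element, which is a limit ordinal. For $\langle\alpha,\beta\rangle<\langle\alpha',\beta'\rangle$ in $Y^2$ with $\alpha<\alpha'$, the side condition yields $\beta+1<\nu$, and we get
\begin{equation*}
\omega^{\omega^{\alpha+1}}\cdot(\beta+1)<\omega^{\omega^{\alpha+1}}\cdot\nu=\nu.
\end{equation*}
If the elements come from the second and third summand, we use that $\nu$ is an $\varepsilon$-number. For $\langle j,\beta\rangle<\langle k,\beta'\rangle$ in the third summand with $j<k$, the side condition yields $\beta+1<\nu\in V_k$, and we conclude by~\eqref{eq:star}. So $Y$ is a Bachmann-Howard fixed point of $T_{n-1}$, and Theorem~\ref{thm:freund} yields the claim.
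\end{proof}

\section{Collapsing and tame functions}\label{sect:tame}

In this section we prove Theorem~\ref{thm:upper}, by constructing closed sets as in Lemma~\ref{lem:chain-upper}.

Let us first recall a classical fact. Fix an ordinal $\lambda=\omega^{\omega^\xi}$ with $\xi>0$. By a $\lambda$-small parameter space we mean a disjoint union $W$ of finitely many finite powers of one well order of type below~$\lambda$. Elements of the same power are compared coordinatewise, and other elements are incomparable. By results of P.~Carruth~\cite{carruth} and of D.~de~Jongh and R.~Parikh~\cite{dejongh-parikh}, there is an ordinal $o(W)<\lambda$ with the following property: any weakly increasing map from a subset of $W$ into a linear order has a well-ordered image of type at most~$o(W)$. Indeed, $o(W)$ is computed by natural sums and products, under which $\lambda$ is closed.

We say that a subset $S$ of a linear order has $r$ changes if there are $w_0<\dots<w_r$ such that exactly one of $w_i$ and $w_{i+1}$ lies in~$S$, for each $i<r$.

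\begin{lemma}\label{lem:alternation}
Consider a $\lambda$-small parameter space $W$, a well order $E$, and sets $S_p\subseteq E$ for $p\in W$, such that
\begin{enumerate}[label=(\alph*)]
\item $p\leq q$ implies $S_q\subseteq S_p$,
\item there is an $N\in\mathbb N$ such that no $S_p$ has more than $N$ changes,
\item on each infinite convex subset of $E$, some $S_p$ has a change.
\end{enumerate}
Then we have $\otp(E)<\lambda$.
\end{lemma}
\begin{proof}
Put $\beta:=o(W)+\omega<\lambda$. We show $\otp(E)\leq\beta^{N+1}$ by induction on~$N$, for all $E$ and $(S_p)$ simultaneously. For $N=0$ the order $E$ is finite by~(c).

In the induction step we may assume that $E$ has a least element~$w_*$. Whenever $S_p$ has a change, let $c(p)$ be the least $w\in E$ such that exactly one of $w_*$ and $w$ lies in~$S_p$. We first bound the set $D$ of all values~$c(p)$. On the parameters with $w_*\notin S_p$ we have $c(p)=\min S_p$, which is weakly increasing in $p$ by~(a). These values form a set of type at most~$o(W)$. On the parameters with $w_*\in S_p$ we have $c(p)=\min(E\backslash S_p)$, which is weakly decreasing. These values are well-ordered by the reverse of the order on~$E$. Since $E$ is a well order, there can only be finitely many of them. We thus get $\otp(D)<\beta$.

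Declare that $w,w'\in E$ are equivalent if $\{d\in D\,|\,d\leq w\}$ and $\{d\in D\,|\,d\leq w'\}$ coincide. The equivalence classes are convex, and they form an order of type at most $\otp(D)+1\leq\beta$. We claim that no $S_p$ has $N$ changes within one class~$J$. Assume that $w_0<\dots<w_N$ is a counterexample. Due to $N>0$ we have $c(p)\leq w_i$ for some~$i$, and hence $w_*<c(p)\leq w_0$ by the definition of our equivalence. One of $w_*$ and $c(p)$ differs from $w_0$ with respect to membership in~$S_p$, and this element lies strictly below~$w_0$. If we put it in front, we obtain $N+1$ changes, against~(b).

Conditions~(a) and~(c) are inherited by~$J$. So the induction hypothesis yields $\otp(J)\leq\beta^N$ for each class, and we get $\otp(E)\leq\beta^N\cdot\beta$.
\end{proof}

For the rest of this section we fix $\F=\F(G,P)$, where $G$ consists of tame functions. We may assume that they all have exactly $n$ variables, since dummy variables affect neither $\F$ nor tameness. By Theorem~\ref{thm:known}(a) we have an increasing enumeration $e:Z\to\F$ with a countable ordinal~$Z$. For a limit ordinal $\lambda<Z$ we put
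\begin{equation*}
s(\lambda):=\sup\{e(\mu)\,|\,\mu<\lambda\}\leq e(\lambda).
\end{equation*}
The map $s$ is strictly increasing and preserves suprema.

\begin{definition}\label{def:critical}
For $k\geq0$, a $k$-crossing is a tuple $(g,I,y,u,w)$ with $g\in G$, $|I|\geq k$ and $y\in\F^{I^c}$, such that we have $0<u<w$ and $y_j<u$ for all $j\in I^c$, as well as
\begin{equation*}
u\notin S(g,I,y)\qquad\text{and}\qquad w\in S(g,I,y).
\end{equation*}
A real $t$ is $k$-critical if there are $k$-crossings $(g,I,y,u,t)$ with $u$ arbitrarily close to~$t$. Let $C_k$ be the set of limit ordinals $\lambda<Z$ such that $s(\lambda)$ is $k$-critical.
\end{definition}

Clearly we have $C_0\supseteq C_1\supseteq\dots\supseteq C_{n+1}=\emptyset$. Let us observe that $C_0$ contains every limit ordinal $\lambda<Z$. Indeed, there are elements $a\in\F\backslash P$ below $s(\lambda)$ and arbitrarily close to it. Each has the form $a=g(y)$ with $y\in\F^n$ and $y_j<a$ for all~$j$. In view of $S(g,\emptyset,y)=(a,\infty)$, the tuple $(g,\emptyset,y,a,s(\lambda))$ is a $0$-crossing.

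Part~(b) of the next lemma says that a parameter which approaches the limit can be added to the tied variables.

\begin{lemma}\label{lem:limits}
Consider a real $t$ and a sequence of $k$-crossings $(g_i,I_i,y^i,u_i,w_i)$ with $w_i\leq t$ and $u_i\to t$.
\begin{enumerate}[label=(\alph*)]
\item The real $t$ is $k$-critical.
\item If the largest entry of $y^i$ converges to $t$, then $t$ is $(k+1)$-critical.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to a subsequence, we may assume that $g_i=g$ and $I_i=I$ are constant. Since $\F$ is well-ordered, we may also assume that each entry of $y^i$ is weakly increasing in~$i$.

(a) Given $i$ and $v\in[0,t)$, pick $l\geq i$ with $v<w_l$. As $w_l$ lies in $S(g,I,y^l)$, we get
\begin{equation*}
g_I(v,y^i)\leq g_I(v,y^l)<w_l\leq t.
\end{equation*}
This shows $t\in S(g,I,y^i)$. Hence each $(g,I,y^i,u_i,t)$ is a $k$-crossing.

(b) There is an index $j\in I^c$ with $y^i_j\to t$. Put $J:=I\cup\{j\}$, and let $\bar y^i$ be $y^i$ without its entry at~$j$. We show that each $(g,J,\bar y^i,u_i,t)$ is a $(k+1)$-crossing. From $u_i\notin S(g,I,y^i)$ we get a $v<u_i$ with $g_I(v,y^i)\geq u_i$. For $v':=\max\{v,y^i_j\}<u_i$ this yields $g_J(v',\bar y^i)\geq u_i$, so that we have $u_i\notin S(g,J,\bar y^i)$. Given any $v\in[0,t)$, we now pick $l\geq i$ with $v\leq y^l_j$. Then we have $v<w_l$ and
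\begin{equation*}
g_J(v,\bar y^i)\leq g_I(v,y^l)<w_l\leq t.
\end{equation*}
This shows $t\in S(g,J,\bar y^i)$, as required.
\end{proof}

By part~(a), each $C_k$ is closed in~$Z$. The following is the only place where tameness is used.

\begin{lemma}\label{lem:few-critical}
Consider $k\geq0$ and $\lambda=\omega^{\omega^\xi}<Z$ with $\xi>0$. If we have $\lambda\notin C_{k+1}$, then we get $\otp(C_k\cap\lambda)<\lambda$.
\end{lemma}
\begin{proof}
The real $t:=s(\lambda)$ is not $(k+1)$-critical. By Lemma~\ref{lem:limits}(b) we find a $b\in(0,t)$ with the following property:
\begin{equation}\tag{$\dagger$}\label{eq:bounded}
\text{each $k$-crossing $(g,I,y,u,w)$ with $b<u<w\leq t$ has $y\in[0,b]^{I^c}$.}
\end{equation}
Pick $\nu<\lambda$ with $b<e(\nu)$. Then $\F\cap[0,b]$ has order type at most~$\nu$. Hence the triples $p=(g,I,y)$ with $g\in G$, $I\subseteq\{1,\dots,n\}$ and $y\in(\F\cap[0,b])^{I^c}$ form a $\lambda$-small parameter space~$W$, with one summand for each pair~$(g,I)$.

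Consider the well-ordered set
\begin{equation*}
E_0:=\{s(\mu)\,|\,\mu\in C_k\text{ and }\nu<\mu<\lambda\}\subseteq(b,t).
\end{equation*}
Whenever $w'\in E_0$ is the immediate successor of $w\in E_0$, we choose a $k$-crossing $(g,I,y,u,w')$ with $u>w$. By~\eqref{eq:bounded} we have $(g,I,y)\in W$. Let $E$ consist of $E_0$ and the chosen points~$u$. This set is well-ordered, as we have inserted a single point between any two consecutive elements of~$E_0$.

We apply Lemma~\ref{lem:alternation} to the sets $S_p:=S(g,I,y)\cap E$ for $p=(g,I,y)\in W$. Condition~(a) holds because each $g\in G$ is monotone. Condition~(b) holds because $G$ is finite and its elements are tame (take $t$ as the bound in Definition~\ref{def:tame}). Any infinite convex subset of $E$ contains one of the chosen pairs $u<w'$, for which we have $u\notin S_p$ and $w'\in S_p$ with a suitable~$p\in W$. This is condition~(c). We obtain $\otp(E)<\lambda$ and then
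\begin{equation*}
\otp(C_k\cap\lambda)\leq\nu+1+\otp(E_0)<\lambda,
\end{equation*}
since $\lambda$ is closed under addition.
\end{proof}

We now have all ingredients for our main result:

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let us check the assumptions of Lemma~\ref{lem:chain-upper} for the closed sets $C_2\supseteq C_3\supseteq\dots$ from Definition~\ref{def:critical}. For $\lambda=\omega^{\omega^\xi}<Z$ with $\xi>0$, the limit ordinals below $\lambda$ have order type~$\lambda$. They all lie in~$C_0$, so that Lemma~\ref{lem:few-critical} yields $\lambda\in C_1$. If $\lambda<Z$ is an $\varepsilon$-number, then the ordinals $\omega^{\omega^\xi}$ with $0<\xi<\lambda$ form a subset of $C_1\cap\lambda$ with order type~$\lambda$. By a second application of the same lemma we get $\lambda\in C_2$. For $\lambda\in C_k\backslash C_{k+1}$, a third application gives $\otp(C_k\cap\lambda)<\lambda$. In view of $C_{n+1}=\emptyset$ we can conclude $Z\leq\varphi_n(0)$.

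Now assume $G=\{g\}$ and $P=\{0\}$. To obtain $Z\leq\varphi_{n-1}(0)$, it suffices to show that $C_n$ is empty. If we had $\lambda\in C_n$, then $t:=s(\lambda)$ would satisfy $g(v,\dots,v)<t$ for all $v\in[0,t)$. By monotonicity, $g$ would map $[0,t)^n$ below~$t$. This would yield $\F\subseteq[0,t)$, against $e(\lambda)\geq t$.
\end{proof}

\begin{remark}
The smaller of the two bounds does not extend to families. By Corollary~\ref{cor:exact}, the function $(x+y+1)/3$ generates a subset of $[0,1)$ with order type $\varphi_1(0)=\varepsilon_0$. If we add the function $x+5$, then we get further elements above this set. We do not claim that $\varphi_n(0)$ is the optimal bound for families.
\end{remark}

\section{Collapsing and attracting fixed points}\label{sect:lower}

In this section we prove Theorem~\ref{thm:lower}, by constructing sets $V_1,\dots,V_n$ as in Lemma~\ref{lem:chain-lower}. Fix a function $g$ with the properties that are stated in the theorem.

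Let $z$ be the least solution of $g(z,\dots,z)=z$, with $z=\infty$ if there is none. We have $w<g(w,\dots,w)<z$ for all $w\in[0,z)$. Hence $\F(g)$ is contained in $[0,z)$ and has no maximum. Its closure $A$ in $[0,z)$ is well-ordered. The successor of any point of $A$ is isolated and thus lies in $\F(g)$, which shows $\otp(A)\leq\otp(\F(g))$. By continuity, $A$ contains $g(x)$ whenever we have $x\in A^n$ and $g(x)>\max_ix_i$.

Let $A'$ be the set of all $t\leq z$ that are limits of strictly increasing sequences from~$A$. For $t\in A'$ we define the local order type
\begin{equation*}
\tau(t):=\min\{\otp(A\cap[u,t))\,|\,u<t\}.
\end{equation*}
This is an infinite power of~$\omega$, as it is a limit ordinal that is isomorphic to each of its non-empty final segments.

\begin{definition}
For $1\leq k\leq n$, a $k$-basin is an interval $[u,t)$ with $u\in A$ and $u<t\leq z$, together with a tuple $y\in(A\cap[0,u])^{n-k}$, such that the function
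\begin{equation*}
\psi(w):=g(\underbrace{w,\dots,w}_{k},y)
\end{equation*}
satisfies $w<\psi(w)<t$ for all $w\in[u,t)$. We demand $t<\infty$ unless we have $k=n$.
\end{definition}

Note that $[0,z)$ is an $n$-basin. In any basin, the iterates $\psi^i(a)$ of a point $a\in A\cap[u,t)$ lie in~$A$. They increase towards~$t$, because $\psi$ is continuous and has no fixed point in~$[u,t)$. In particular we have $t\in A'$. Let $V_k$ be the set of ordinals $\tau(t)$ such that $t$ is the right endpoint of a $k$-basin.

\begin{lemma}\label{lem:copy}
Consider a basin $[u,t)$ with function $\psi$, as well as $a\in A'\cap[u,t)$. Then we have $\psi(a)\in A'$ and $\tau(a)\leq\tau(\psi(a))$, as well as $\tau(a)<\tau(t)$.
\end{lemma}
\begin{proof}
For $w<a$ sufficiently close to $a$ we have $\psi(w)>a$. So $\psi(w)$ exceeds $w$ and all entries of~$y$, and $w\in A$ entails $\psi(w)\in A$. Since $\psi$ is continuous and strictly increasing, any set $A\cap[v,\psi(a))$ with $v<\psi(a)$ contains a copy of a set $A\cap[v',a)$ with~$v'<a$. This yields the first two claims. By iteration, each of the sets $A\cap[\psi^i(a),\psi^{i+1}(a))$ has order type at least~$\tau(a)$. As $\psi^i(a)$ converges to~$t$, we get $\tau(t)\geq\tau(a)\cdot\omega$.
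\end{proof}

If we release one of the tied variables, a $k$-basin yields many $(k-1)$-basins:

\begin{lemma}\label{lem:basins}
We have $\otp(V_{k-1}\cap\nu)=\nu$ for all $\nu\in V_k$ with $k\geq2$.
\end{lemma}
\begin{proof}
Consider a $k$-basin $[u,t)$ with tuple $y$, function $\psi$ and $\tau(t)=\nu$. For each $a\in A\cap[u,t)$ we put
\begin{equation*}
\psi_a(w):=g(\underbrace{w,\dots,w}_{k-1},a,y).
\end{equation*}
There is a $w\in[a,t)$ with $\psi_a(w)\leq w$. For $t<\infty$ this follows from $\psi_a(t)<\psi(t)\leq t$ by continuity. For $t=\infty$ we have $k=n$ and $z=\infty$, so that it holds by assumption~(ii) of Theorem~\ref{thm:lower}. Let $h(a)$ be the least such~$w$. In view of $\psi_a(a)=\psi(a)>a$ we have $a<h(a)<t$ and $\psi_a(h(a))=h(a)$. Since $\psi_a$ is strictly increasing, $[a,h(a))$ is a $(k-1)$-basin with tuple $(a,y)$. Together with Lemma~\ref{lem:copy} we get
\begin{equation*}
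\tau(h(a))\in V_{k-1}\cap\nu.
\end{equation*}
The set $A\cap[u,t)$ has order type at least~$\nu$. It is thus enough to show that $a<a'$ implies $\tau(h(a))<\tau(h(a'))$ for points of this set.

Let us first establish $h(a)<h(a')$. This is clear when we have $h(a)\leq a'$. Otherwise it holds because all $w\in[a',h(a)]$ satisfy $\psi_{a'}(w)>\psi_a(w)\geq w$. Now let $i\geq0$ be minimal with $c:=\psi^i(h(a))\geq a'$. For $i=0$ we have just seen $c<h(a')$. For $i>0$ we get
\begin{equation*}
c<\psi(a')=\psi_{a'}(a')<h(a').
\end{equation*}
In either case $c$ lies in the basin $[a',h(a'))$. If we apply Lemma~\ref{lem:copy} to $[u,t)$ and then to this basin, we obtain $\tau(h(a))\leq\tau(c)<\tau(h(a'))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $\tau(z)\in V_n$. Lemmas~\ref{lem:basins} and~\ref{lem:chain-lower} yield
\begin{equation*}
\varphi_{n-1}(0)\leq\tau(z)\leq\otp(A)\leq\otp(\F(g)),
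\end{equation*}
as desired.
\end{proof}

Together with Theorem~\ref{thm:upper}, this also establishes Corollary~\ref{cor:exact}.

\section{Collapsing and smooth functions}\label{sect:smooth}

In this section we show that a non-quasianalytic class can imitate arbitrary monotone operations, at the cost of one extra variable. This will lead to a proof of Theorem~\ref{thm:dichotomy}.

An $n$-ary presentation of a countable well order $Z$ consists of a finite non-empty set $Q\subseteq Z$ and finitely many maps $\rho:D_\rho\to Z$ with $D_\rho\subseteq Z^n$. We demand that each $\rho$ is weakly increasing for the coordinatewise order, that we have $\rho(a)>\max_ia_i$ for all $a\in D_\rho$, and that each element of $Z\backslash Q$ is a value of some~$\rho$. Every set $\F(G,P)$ has such a presentation, for a suitable~$n$.

\begin{lemma}\label{lem:smooth}
Assume that $\mathcal C_M$ is not quasianalytic. If $Z$ has an $n$-ary presentation with $r$ maps, then there is a set $G\subseteq\mathcal C_M$ of at most $r$ monotone functions of $n+1$ variables such that $Z$ embeds into $\F(G,P)$ for a suitable~$P$.
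\end{lemma}
\begin{proof}
The sequence $M$ is logarithmically convex. So the numbers $M_k/M_{k+1}$ are weakly decreasing, and we have $M_jM_k\leq M_{j+k}$. Since these numbers have a finite sum, \cite[Theorem~1.3.5]{hoermander} provides a smooth function $\eta\geq0$ with compact support, integral~$1$ and $|\eta^{(k)}|\leq2^kM_{k+1}$. We translate $\eta$ so that $0$ is the minimum of its support, and we put $\chi(t):=\int_{-\infty}^t\eta$. Then $\chi$ is weakly increasing with values in~$[0,1]$, we have $|\chi^{(k)}|\leq2^kM_k$, and $\chi(t)>0$ is equivalent to $t>0$.

As $Z$ is countable, we find non-empty intervals $J_a=(l_a,r_a)\subseteq(0,1)$ for $a\in Z$ such that $a<b$ implies $r_a\leq l_b$. For each map $\rho$ of the presentation, choose coefficients $c_b>0$ for $b\in D_\rho$ with sum at most $1/(4M_1)$, and set
\begin{equation*}
g_\rho(x_1,\dots,x_n,w):=w+\sum_{b\in D_\rho}c_b\cdot\chi(r_{\rho(b)}-w)\cdot\prod_{i=1}^n\chi(x_i-l_{b_i}).
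\end{equation*}
Any partial derivative of order $k$ of the summand for $b$ is bounded by $c_b\cdot2^kM_k$. Hence $g_\rho$ lies in~$\mathcal C_M$. It is weakly increasing in each $x_i$, and its derivative with respect to $w$ is at least~$1/2$. Let $G$ consist of the functions~$g_\rho$, and let $P$ contain one point from $J_a$ for each $a\in Q$.

It suffices to show that $\F(G,P)$ meets $J_a$ for every $a\in Z$. We argue by induction along~$Z$. For $a\in Q$ there is nothing to prove. Otherwise we have $a=\rho(a_1,\dots,a_n)$ with $a_i<a$, and the induction hypothesis provides points $x_i\in\F(G,P)\cap J_{a_i}$. Consider $\psi(w):=g_\rho(x_1,\dots,x_n,w)$. The product $\prod_i\chi(x_i-l_{b_i})$ is positive precisely when $b_i\leq a_i$ holds for all~$i$. In that case we have $\rho(b)\leq a$, with equality for $b=(a_1,\dots,a_n)$. It follows that we have $\psi(r_a)=r_a$, as well as $\psi(w)>w$ for~$w<r_a$. Since $\psi$ is continuous and strictly increasing, the iterates of $\max_ix_i<r_a$ under $\psi$ converge to $r_a$ from below. Each new iterate exceeds all arguments from which it is computed, so that it lies in $\F(G,P)$. Almost all of them belong to~$J_a$.
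\end{proof}

Let us apply this to the second collapse from Theorem~\ref{thm:freund}.

\begin{corollary}\label{cor:gamma}
Any non-quasianalytic class $\mathcal C_M$ contains two monotone functions of three variables that generate a set of order type at least~$\Gamma_0$.
\end{corollary}
\begin{proof}
Take a collapse $\vartheta:1+2\times\Gamma_0^2\to\Gamma_0$ and put $\rho_i(\alpha,\beta):=\vartheta(\langle i,\alpha,\beta\rangle)$ for $i<2$. By clause~(ii) of Definition~\ref{def:collapse}, each value of $\rho_i$ exceeds its arguments. For $\alpha\leq\alpha'$ and $\beta\leq\beta'$ we thus have $\alpha,\beta<\rho_i(\alpha',\beta')$, so that clause~(i) yields $\rho_i(\alpha,\beta)\leq\rho_i(\alpha',\beta')$. Let $Z$ be the closure of $\{\vartheta(\bot)\}$ under $\rho_0$ and~$\rho_1$. These maps form a binary presentation of~$Z$. Also, $\vartheta$ restricts to a collapse on~$Z$, which must have order type $\Gamma_0$ by minimality. We conclude by Lemma~\ref{lem:smooth}.
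\end{proof}

According to Theorem~\ref{thm:upper}, tame functions of three variables cannot get beyond~$\varphi_3(0)$. It remains to prove the dichotomy that was stated in the introduction:

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
First assume that $\mathcal C_M$ is quasianalytic. As shown by J.-P.~Rolin, P.~Speissegger and A.~Wilkie~\cite{rsw}, the expansion of the real field by the restrictions of the functions from $\mathcal C_M$ to compact cubes is o-minimal. Hence all monotone functions from our class are tame, and Theorem~\ref{thm:upper} shows that each order type lies below $\varphi_\omega(0)=\sup_n\varphi_n(0)$. The linear functions belong to~$\mathcal C_M$, so that the supremum is equal to $\varphi_\omega(0)$ by Theorem~\ref{thm:known}(b) or Theorem~\ref{thm:lower}.

Now assume that $\mathcal C_M$ is not quasianalytic. By Lemma~\ref{lem:smooth}, any set $\F(G,P)$ embeds into one that is generated by functions from~$\mathcal C_M$. The supremum for this class is thus the same as the one for all monotone functions. By Theorem~\ref{thm:known}(a) it is the small Veblen ordinal.
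\end{proof}

\end{document}
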